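\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cO{{\mathcal O}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cV{{\mathcal V}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fh{{\mathfrak h}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\aff{\operatorname{aff}}
\newcommand\ant{\operatorname{ant}}
\newcommand\Spec{\operatorname{Spec}}
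\newcommand\ord{\operatorname{ord}}
\newcommand\Ad{\operatorname{Ad}}

\title[Regular functions on an algebraic monoid]{Finite generation of
the ring of regular functions of an algebraic monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected algebraic group over an algebraically closed
field. We determine exactly when $\cO(M)$ is finitely generated for
every irreducible algebraic monoid $M$ with unit group $G$, and exactly
when this holds for every normal one. Both answers are read off from
$G_{\ant}$ and the weights of the unipotent radical of $G/G_{\ant}$. In
positive characteristic $\cO(M)$ is always finitely generated. In
characteristic zero the smallest counterexamples have dimension $4$,
and the smallest normal ones have dimension $6$. We also extend the
characterization of anti-affine monoids to the non-normal case.
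\end{abstract}

\maketitle

\section{Introduction}

The structure of non-affine algebraic monoids is by now well
understood. Brion and Rittatore \cite{BR} showed that a normal
irreducible monoid is a homogeneous bundle over an abelian variety with
affine fibre, and Brion \cite{Br08,Br14} removed the normality
assumption. The regular functions on such a monoid are therefore the
invariants of a commutative group acting on an affine scheme. That
group need not be reductive.

We fix some notation. The ground field $\Bbbk$ is algebraically closed,
and $\cO(X)$ is the ring of regular functions on $X$. A \emph{monoid}
is an irreducible algebraic monoid. If $G$ is a connected algebraic
group, $G_{\aff}$ is its largest connected affine normal subgroup and
$G_{\ant}$ its largest anti-affine subgroup. We write
$Q=G/G_{\ant}=\Spec\cO(G)$, we let $\fu$ be the Lie algebra of the
unipotent radical of $Q$, and we let $T$ be a maximal torus of $Q$.

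In \cite{RR}, Renner and Rittatore took up the following problem of
Brion.
\[
\text{Describe $\cO(M)$, and decide when it is finitely generated.}
\]
For a normal monoid $M$ with unit group $G$ they proved that
$\cO(M)=\cO(\overline{G_{\aff}})^{G_{\aff}\cap G_{\ant}}$. They deduced
that $\cO(M)$ is finitely generated in positive characteristic, and
they characterized the normal monoids with $\cO(M)=\Bbbk$. Finite
generation in characteristic zero was left open, and we know of no
later work that settles it.

Our main result, Theorem \ref{thm:main}, solves the finite generation
problem for each unit group. If $G_{\ant}$ is semi-abelian, or if $G$
has no nontrivial character, then $\cO(M)$ is always finitely
generated. For the other groups, let $c$ be the transcendence degree of
$\Bbbk(\fu)^T$. Then $\cO(M)$ is finitely generated for all $M$ exactly
when $c=0$. It is finitely generated for all normal $M$ exactly when
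$c\le1$, or $c=2$ and $\cO(\fu)^T\ne\Bbbk$. The least dimensions of
counterexamples follow at once, see Corollary \ref{cor:dim}. When $G$
fails these conditions both behaviours occur, and we do not give a test
for an individual monoid. In Theorem \ref{thm:local} we show that for
every monoid, normal or not, $\cO(M)$ becomes finitely generated after
inverting one character.

The closest earlier result on the positive side is due to Knop
\cite{Kn}: a normal unirational variety with a reductive group action
of complexity at most one has a finitely generated ring of functions,
and this fails in complexity two. The number $c$ is a complexity in
this sense, and the case $c\le1$ for normal monoids can also be derived
from Knop's theorem. The work lies in the case $c=2$, which we reduce
in Section \ref{sec:normal} to Cox rings of rational surfaces. There we
use the theorem and the semiampleness argument of Testa,
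V\'arilly-Alvarado and Velasco \cite{TVV}. The counterexamples are
constructed in Section \ref{sec:counter}. The normal ones start from
Zariski's section ring \cite{Za}, which we realize as a ring of
$\bG_a$-invariants, in the spirit of Winkelmann \cite{Wi}. Non-Noetherian
rings of functions were obtained from anti-affine groups in a different
way in \cite{Br09}.

\section{Preliminaries}

This section collects the known results that we use. Recall that
$G_{\ant}$ is central and that $G=G_{\aff}G_{\ant}$. In positive
characteristic $G_{\ant}$ is semi-abelian, that is, $(G_{\ant})_{\aff}$
is a torus \cite[Prop.~2.2]{Br09}.

\begin{theorem}[Brion {\cite[Thm.~3.2.1]{Br08}, \cite[\S3]{Br14}}]
Let $M$ be a monoid with unit group $G$. The Albanese morphism of $M$
is a $G$-equivariant map $M\to G/G'$, where $G'\supset G_{\aff}$ is an
affine subgroup scheme, and its scheme-theoretic fibre $F$ at the
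origin is affine. Thus $M\cong G*_{G'}F$. In characteristic zero, $F$
is reduced and $G'$ is dense in $F$. \qed
\end{theorem}

Put $H'=G'\cap G_{\ant}$. Since $G/G'=G_{\ant}/H'$, we have
$M\cong G_{\ant}*_{H'}F$. As in \cite[Thm.~3.1]{RR}, it follows that
\begin{equation}\label{eq:inv}
\cO(M)=\cO(F)^{H'}.
\end{equation}
We write $H'=H'_s\times H'_u$, with $H'_s$ diagonalizable and $H'_u$
unipotent.

\begin{remark}\label{rem:induce}
Conversely, put $H=G_{\aff}\cap G_{\ant}$ and let $X$ be an affine
$(G_{\aff}\times G_{\aff})$-equivariant embedding of $G_{\aff}$. Then
$X$ is a monoid with unit group $G_{\aff}$ \cite{Ri}, and
$M=G_{\ant}*_HX$ is a monoid with unit group $G$ \cite{BR,Br08}. It is
normal if $X$ is, and $\cO(M)=\cO(X)^H=\cO(X)\cap\cO(Q)$.
\end{remark}

\begin{definition}
The \emph{complexity} $c=c(G)$ is $\dim\fu$ minus the rank of the group
generated by the weights of $T$ in $\fu$. Equivalently, $c$ is the
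transcendence degree of $\Bbbk(\fu)^T$.
\end{definition}

Note that $\cO(\fu)^T\neq\Bbbk$ if and only if some nonempty sum of
weights of $\fu$, with repetitions allowed, is zero.

For the rest of this section $\operatorname{char}\Bbbk=0$. Write
$Q=U\rtimes R$, with $U$ unipotent and $R\supset T$ reductive, and let
$B^\pm=TN^\pm$ be opposite Borel subgroups of $R$. Multiplication
$N^-\times U\times T\times N^+\to Q$ is an open immersion. Hence, for
the action by left and right translations, restriction gives
\begin{equation}\label{eq:cell}
\Bbbk(Q)^{N^-\times N^+}=\Bbbk(U\times T),\qquad
\Bbbk(Q)^{B^-\times B^+}=\Bbbk(U)^T\cong\Bbbk(\fu)^T.
\end{equation}

\begin{theorem}[{See \cite[Thm.~16.2]{Gr}}]\label{thm:HG}
Let a connected reductive group act rationally on a commutative algebra
$A$, and let $N$ be a maximal unipotent subgroup. Then $A$ is finitely
generated if and only if $A^N$ is. \qed
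\end{theorem}

\begin{theorem}\label{thm:surf}
Let $Y$ be a normal $\bQ$-factorial projective rational surface.

\noindent (1) \cite[Cor.~2.6]{AHL} If the effective cone of $Y$ is
polyhedral and every nef divisor is semiample, then the Cox ring of $Y$
is finitely generated.

\noindent (2) \cite[Thm.~2.9]{TVV} If $Y$ is smooth and $-K_Y$ is big,
then the Cox ring of $Y$ is finitely generated.

\noindent (3) \cite[Thm.~2.3, Cor.~2.6]{Ar} Let $Y$ be smooth. Consider
a set of curves with negative definite intersection matrix, such that
$H^1(\cO_Z)=0$ for every effective divisor $Z$ supported on them. Then
these curves contract to rational singularities of a $\bQ$-factorial
projective surface, and line bundles of degree zero on each of them
descend. \qed
\end{theorem}

We also use the standard fact that a divisorial valuation of a function
field restricts, on any subfield containing $\Bbbk$, to a divisorial or
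trivial valuation.

\section{The algebra $\cO(M)$ of an irreducible monoid}

\begin{theorem}\label{thm:main}
Let $G$ be a connected algebraic group of complexity $c$.

\noindent (1) If $G_{\ant}$ is semi-abelian (for instance, if
$\operatorname{char}\Bbbk>0$), or if $G$ has no nontrivial character,
then $\cO(M)$ is finitely generated for every monoid $M$ with unit
group $G$.

\smallskip
Assume now that $G_{\ant}$ is not semi-abelian and that $G$ has a
nontrivial character.
\smallskip

\noindent (2) $\cO(M)$ is finitely generated for every monoid $M$ with
unit group $G$ if and only if $c=0$.

\noindent (3) $\cO(M)$ is finitely generated for every normal monoid
$M$ with unit group $G$ if and only if either $c\le1$, or $c=2$ and
$\cO(\fu)^T\ne\Bbbk$.

\smallskip
Both (2) and (3) remain true with ``Noetherian'' in place of ``finitely
generated''.
\end{theorem}

Part (1) and the sufficiency in (2) form Proposition \ref{prop:easy}.
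The necessity in (2) and (3), in the Noetherian form, is proved in
Theorems \ref{thm:nonnormal} and \ref{thm:normalcounter}. The
sufficiency in (3) is Theorem \ref{thm:positive}.

\begin{corollary}\label{cor:dim}
If $\dim M\le3$, or if $M$ is normal and $\dim M\le5$, then $\cO(M)$ is
finitely generated. In characteristic zero both bounds are sharp, even
for commutative monoids.
\end{corollary}

\begin{proof}
If $\cO(M)$ is not finitely generated, then $\dim G_{\ant}\ge2$,
$\dim Q\ge1+\dim\fu$ and $\dim\fu\ge1$. If moreover $M$ is normal, then
either $c\ge3$, or $c=2$ and the weights of $\fu$ are nonzero; so
$\dim\fu\ge3$. For sharpness, let $E^\natural$ be the universal vector
extension of an elliptic curve, which is anti-affine \cite{Br09}. Apply
Theorem \ref{thm:main} to $E^\natural\times\bG_m\times\bG_a^r$, with
$r=1$ and $r=3$.
\end{proof}

\begin{example}
Let $G=E^\natural\times(\bG_a^3\rtimes\bG_m)$. For the weights $(1,1,1)$
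and for the weights $(1,1,-1)$ we have $c=2$. In the first case $G$ is
the unit group of a normal monoid with $\cO(M)$ not Noetherian. In the
second case it is not.
\end{example}

The next theorem extends \cite[Thms.~3.15 and 3.19]{RR} to monoids that
need not be normal.

\begin{theorem}\label{thm:local}
Let $M$ be a monoid with unit group $G$, and let $e$ be the smallest
idempotent of the central submonoid $\overline{G_{\ant}}$. Then
$\cO(M)\cong\cO(eM)$, and there is a character $\chi$ of $eG$ which is
regular on $eM$ and vanishes on $eM\setminus eG$. Hence
\[
\cO(M)[\chi^{-1}]=\cO(eG).
\]
In particular, $\cO(M)=\Bbbk$ if and only if $eM$ is an anti-affine
group.
\end{theorem}

\begin{proof}
Every $f\in\cO(M)$ is constant on $G_{\ant}$-orbits, so $f(x)=f(ex)$.
Thus $\cO(M)\cong\cO(eM)$. The monoid $eM$ has unit group $eG$, and
$(eG)_{\ant}=eG_{\ant}$. The closed submonoid $e\overline{G_{\ant}}$ has
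only one idempotent, so it is a group and equals $eG_{\ant}$. We may
therefore replace $M$ by $eM$ and assume that $G_{\ant}$ is closed
in $M$.

Let $I\subset\cO(F)$ be the ideal of the subscheme
$F\cap(M\setminus G)$. This subscheme is disjoint from the closed
subscheme $H'$ of $F$, so $I\to\cO(H')$ is surjective. Hence
$I^{H'_s}\ne0$, and $I^{H'}\ne0$ because $H'_u$ is unipotent. By
\eqref{eq:inv}, some nonzero regular function on $M$ vanishes on
$M\setminus G$. Its right translates by $G$ span a finite-dimensional
space $W$. By density $M$ acts on $W$, and the ideal $M\setminus G$ acts
by zero. The determinant of this action is the required $\chi$. If
$\cO(M)=\Bbbk$ then $\chi=1$, and the last assertion follows.
\end{proof}

\begin{proposition}\label{prop:easy}
Let $M$ be a monoid with unit group $G$. If $G_{\ant}$ is semi-abelian,
or $G$ has no nontrivial character, or $c=0$, then $\cO(M)$ is finitely
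generated.
\end{proposition}

\begin{proof}
The algebra $A=\cO(F)^{H'_s}$ is finitely generated, and
$\cO(M)=A^{H'_u}$. In the first case $H'_u$ is a finite group scheme,
so we are done. In the second case Theorem \ref{thm:local} gives
$\cO(M)=\cO(eG)$, which is finitely generated.

In the third case we may assume that $\operatorname{char}\Bbbk=0$. Then
$H'_u$ is connected and $G'=G_{\aff}H'_s$, so
$A\subset\cO(G'/H'_s)$ is a domain. Let $\widetilde R$ be a Levi
subgroup of $G_{\aff}$. By Theorem \ref{thm:HG}, the highest weights of
$\widetilde R\times\widetilde R$ in $A$ form a finitely generated
monoid. Each nonzero space of highest weight vectors is an
$H'_u$-module, and so contains a nonzero invariant. Thus $\cO(M)$ has
the same highest weights as $A$. Since $c=0$, they occur with
multiplicity one in $\cO(Q)\supset\cO(M)$, by \eqref{eq:cell}. Hence
$\cO(M)^{N^-\times N^+}$ is finitely generated, and so is $\cO(M)$.
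\end{proof}

\section{Monoids with $\cO(M)$ not Noetherian}\label{sec:counter}

In this section $G_{\ant}$ is not semi-abelian, $\chi$ is a nontrivial
character of $G$, and $c\ge1$. In particular
$\operatorname{char}\Bbbk=0$ and $\fu\neq0$.

Choose a Levi decomposition $G_{\aff}=\widetilde U\rtimes\widetilde R$
lying over that of $Q$. The Lie algebra $\fh$ of the unipotent part of
$H=G_{\aff}\cap G_{\ant}$ is nonzero and central. We fix a splitting of
$\widetilde R$-modules $\tilde\fu=\fu\oplus\fh$ of the Lie algebra of
$\widetilde U$. The map $(y,r)\mapsto\exp(y)r$ gives
\[
P:=\cO(G_{\aff})=\cO(\tilde\fu)\otimes\cO(\widetilde R)\ \supset\
\cO(\fu)\otimes\cO(R)=\cO(Q).
\]
Let $z$ be a nonzero linear form on $\tilde\fu$ that vanishes on $\fu$.
It is invariant under $\widetilde R\times\widetilde R$ and
transcendental over $\Bbbk(Q)$.

We give $\fu$ an $R$-stable positive grading, and place $\fh$ in a
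single degree $d$, as follows.

\smallskip
\noindent\emph{Case A: $\cO(\fu)^T\ne\Bbbk$.} Grade $\fu$ by $R$-stable
complements in the lower central series of $\operatorname{Lie}(U)$. Let
$d$ be at least twice the largest degree, and such that there is a
nonzero homogeneous $\phi\in\cO(\fu)^T$ of degree $d$.

\smallskip
\noindent\emph{Case B: $\cO(\fu)^T=\Bbbk$.} Some cocharacter is positive
on all weights of $\fu$. Summing over the Weyl group, we may take it
central in $\widetilde R$. Grade $\tilde\fu$ by this cocharacter, so that
$d=0$, and put $\phi=1$.

\smallskip
In both cases
$[\tilde\fu_i,\tilde\fu_j]\subset\bigoplus_{l\ge i+j}\tilde\fu_l$. We
grade $P$ by giving degree $i$ to the linear forms on $\tilde\fu_i$ and
degree $0$ to $\cO(\widetilde R)$. Thus
$\Gamma=\widetilde R\times\widetilde R\times\bG_m$ acts on $P$ and on
$\cO(Q)$. By the Campbell--Hausdorff formula, the derivation of $P$
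given by left or right translation along $\xi\in\tilde\fu_i$, $i>0$,
strictly lowers degrees; it also kills $\cO(\widetilde R)$. In Case B
the derivations given by $\fh$ commute with $\Gamma$.

\begin{lemma}\label{lem:twist}
Let $S\subset P$ be a finitely generated $\Gamma$-stable subalgebra with
$\chi\in S$ and $S[\chi^{-1}]=P$. In Case B assume also that $S$ is
$\fh$-stable. Then there is a monoid $M$ with unit group $G$ such that
$\cO(M)\cong S\cap\cO(Q)$. It is normal if $S$ is.
\end{lemma}

\begin{proof}
Define an automorphism $\sigma$ of $P$ by $\sigma(f)=\chi^{n\deg f}f$
for homogeneous $f$. It preserves $\cO(Q)$, and $\sigma(S)$ is stable
under $\widetilde R\times\widetilde R$. Let $\partial$ be one of the
degree-lowering derivations above. Write
$\partial=\sum_{j\ge1}\partial_j$, with $\partial_j$ homogeneous of
degree $-j$. Then
\[
\sigma^{-1}\partial\sigma=\sum_{j\ge1}\chi^{nj}\partial_j .
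\]
For large $n$ this derivation maps the generators of $S$ into $S$. In
Case B, $\fh$ commutes with $\sigma$. So for large $n$ the algebra
$\sigma(S)$ is stable under $G_{\aff}\times G_{\aff}$, and
$\sigma(S)[\chi^{-1}]=P$. Apply Remark \ref{rem:induce} to
$X=\Spec\sigma(S)$.
\end{proof}

We now construct such algebras. Let $B_\Gamma$ be the Borel subgroup of
$\Gamma$ lying over $B^-\times B^+\times\bG_m$. By \eqref{eq:cell} we
regard $\Bbbk(\fu)^T$ as the field of $(B^-\times B^+)$-invariants in
$\Bbbk(Q)$. Then $\zeta=z/\phi$ is $B_\Gamma$-invariant.

Choose a cocharacter of the maximal torus of $\Gamma$ that is negative
on the roots of $B_\Gamma$ and positive on the weight of $\chi$. It
defines a second grading of $P$, which we call the \emph{level}. The
$\Gamma$-module generated by a highest weight vector $f$ is spanned by
$f$ and by elements of strictly larger level. We use the following
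observation.

\smallskip
\noindent$(*)$ \emph{Given finitely many $B_\Gamma$-eigenvectors
$g_i\in\Bbbk(Q)$, there is a highest weight vector $\tau\in\cO(Q)$, of
level zero and positive degree, with $\tau g_i\in\cO(Q)$ for all $i$.}
\smallskip

Indeed, the ideal of common denominators is $B_\Gamma$-stable, so it
contains an eigenvector. Multiply this by a highest weight vector of
positive degree. Then take a suitable power, and multiply by a power of
the unit $\chi$ to reach level zero.

Fix a finite-dimensional subspace $W$ that generates $P$ and is stable
under $\Gamma$, and in Case B under $\fh$. Multiplying by a power of
$\chi$, we get a subspace $W'$ with only positive levels. For highest
weight vectors $f_1,\dots,f_r\in P$ of nonnegative level, let
$S(f_1,\dots,f_r)$ be the algebra generated by $\chi$, $W'$ and the
$\Gamma$-modules generated by the $f_i$. All its levels are
nonnegative, and its part of level zero is generated by the $f_i$ of
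level zero. It satisfies the hypotheses of Lemma \ref{lem:twist},
provided that in Case B the algebra $\Bbbk[f_1,\dots,f_r]$ is
$\fh$-stable.

Recall finally that if $A=\bigoplus_{i\ge0}A^{(i)}$ is Noetherian, then
$A^{(0)}$ is Noetherian and each $A^{(i)}$ is a finite $A^{(0)}$-module.
We apply this to the grading by level.

\begin{theorem}\label{thm:nonnormal}
Under the assumptions of this section, there is a monoid $M$ with unit
group $G$ such that $\cO(M)$ is not Noetherian.
\end{theorem}

\begin{proof}
In Case A, choose $\tau$ by $(*)$ with $\tau/\phi$ regular, and put
$X=\tau$, $Z=\tau\zeta$. These are algebraically independent highest
weight vectors of the same weight. Let $S=S(X+Z,XZ,\chi X)$ and
$A=S\cap\cO(Q)$. Then $A^{(0)}=\Bbbk[X+Z,XZ]\cap\Bbbk[X]=\Bbbk$. Since
$1$ and $X$ generate $\Bbbk[X,Z]$ over the symmetric polynomials, $S$
contains $\chi\Bbbk[X,Z]$. So $A$ contains the infinite-dimensional
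space $\chi\Bbbk[X]$, which lies in a single level. Hence $A$ is not
Noetherian.

In Case B, $\bG_m$ acts on $\fu$ through $T$, so a nonconstant
$y\in\Bbbk(\fu)^T$ is $B_\Gamma$-invariant. Choose $\tau$ with
$X=\tau y$ regular, and put $Z=\tau z$. Then $\tau,X,Z$ are
algebraically independent, and
\[
\Bbbk[\tau,\tau X,X+Z,XZ]=\Bbbk[X+Z,XZ]+\tau\Bbbk[\tau,X,Z].
\]
This algebra is stable under $\fh$, which acts by multiples of
$\tau\,\partial/\partial Z$. Let $S=S(\tau,\tau X,X+Z,XZ)$ and
$A=S\cap\cO(Q)$. Then $A^{(0)}=\Bbbk+\tau\Bbbk[\tau,X]$, which is not
Noetherian. In both cases we conclude by Lemma \ref{lem:twist}.
\end{proof}

For normal monoids we need one more ingredient.

\begin{lemma}\label{lem:seed}
Let $y_1,y_2,\tau,\zeta$ be indeterminates. There is a finitely
generated normal algebra $C=\bigoplus_{n\ge0}C_n$, with $C_0=\Bbbk$ and
$C_n\subset\tau^n\Bbbk(y_1,y_2)[\zeta]$, which has quotient field
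$\Bbbk(y_1,y_2,\tau,\zeta)$, is stable under $\partial/\partial\zeta$,
and is such that $C'=C\cap\Bbbk(y_1,y_2,\tau)$ is not finitely
generated.
\end{lemma}

\begin{proof}
Let $Y$ be the blow-up of $\bP^2$ at twelve points of a smooth cubic,
$\Sigma$ the strict transform of the cubic, $\cH$ the pull-back of
$\cO(1)$, and $\cL=\cH(\Sigma)$. Choose the points so that the
degree-zero bundle $\cL|_\Sigma$ has infinite order. Zariski proved that
$\bigoplus_nH^0(Y,\cL^n)$ is not finitely generated \cite{Za}; see also
\cite[\S2.3.A]{La}.

Extensions $0\to\cL\to\cE\to\cH\to0$ are classified by
\[
H^1(Y,\cO(\Sigma))\cong H^1(\Sigma,\cL\otimes\cH^{-1})
\cong H^0(\Sigma,\cH\otimes\cL^{-1})^*,
\]
which has dimension $3$. Choose a class that vanishes on none of the
planes $H^0(\Sigma,\cH\otimes\cL^{-1}(-p'))$, $p'\in\Sigma$. This amounts
to choosing a point off a plane cubic. We claim that $\cE$ is globally
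generated.

Let $p\in\Sigma$, and define $p'$ by
$\cL^{-1}|_\Sigma(p)\cong\cO_\Sigma(p')$. The connecting map
$H^0(\Sigma,\cH(-p))\to H^1(\Sigma,\cL(-p))\cong\Bbbk$ is the restriction
of our class to the plane attached to $p'$, so it is onto. Hence
$H^1(\Sigma,\cE(-p))=0$ for all $p$, and $\cE|_\Sigma$ is globally
generated. Next, $\cL|_\Sigma$ has no cohomology and $H^1(Y,\cH)=0$, so
$H^1(Y,\cL)=0$. Thus $H^0(Y,\cE)$ maps onto
$H^0(Y,\cH)\cong H^0(\Sigma,\cH)\cong H^0(\Sigma,\cE)$, and $\cE$ is
generated along $\Sigma$. Off $\Sigma$, both $\cL$ and $\cH$ are
generated by sections coming from $H^0(Y,\cE)$. This proves the claim.

So $C=\bigoplus_nH^0(Y,\operatorname{Sym}^n\cE)$ is the section ring of a
globally generated line bundle on the smooth variety $\bP(\cE)$. It is
finitely generated and normal. Write $\Bbbk(Y)=\Bbbk(y_1,y_2)$, and let
$\tau$ be a nonzero section of $\cL$. Let $\tau\zeta$ be a rational
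section of $\cE$ that is sent to $\tau$ by the endomorphism
$\cE\to\cH\to\cL\to\cE$. This endomorphism induces the derivation
$\partial/\partial\zeta$ of $C$, whose kernel $C'$ is Zariski's ring. The
quotient field of $C$ is as stated, because $H^0(\cL)\supset H^0(\cH)$
and $H^0(\cE)\ne H^0(\cL)$.
\end{proof}

\begin{theorem}\label{thm:normalcounter}
Assume in addition that $c\ge3$, or that $c=2$ and $\cO(\fu)^T=\Bbbk$.
Then there is a normal monoid $M$ with unit group $G$ such that $\cO(M)$
is not Noetherian.
\end{theorem}

\begin{proof}
The field $\Bbbk(Q)^{B_\Gamma}=\Bbbk(\fu)^{T\times\bG_m}$ has
transcendence degree at least $c-1$ in Case A, and $c$ in Case B. So it
contains algebraically independent elements $y_1,y_2$. Take generators
of the algebra $C$ of Lemma \ref{lem:seed} of the form
$\tau^n\sum_ip_i\zeta^i$, with $n\ge1$ and $p_i\in\Bbbk(y_1,y_2)$.
Substitute $\zeta=z/\phi$, and substitute for $\tau$ an element given by
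$(*)$ for all the functions $p_i\phi^{-i}$. The four elements
$y_1,y_2,\tau,\zeta$ are algebraically independent, so this embeds $C$
in $P$. The generators become highest weight vectors $f_1,\dots,f_r$ of
level zero. In Case B, $\fh$ acts on $C$ by multiples of
$\partial/\partial\zeta$.

Let $S\subset P$ be the normalization of $S(f_1,\dots,f_r)$. It again
satisfies the hypotheses of Lemma \ref{lem:twist}. Its levels are
nonnegative, and its part of level zero is integral over $C$. Put
$A=S\cap\cO(Q)$, so that $A^{(0)}\supset C'$.

Let $f\in A^{(0)}$. Since $C$ is normal, the minimal polynomial of $f$
over $\Bbbk(y_1,y_2,\tau,\zeta)$ has coefficients in $C$. Since $\zeta$
is transcendental over $\Bbbk(Q)$, it is also the minimal polynomial of
$f$ over $\Bbbk(y_1,y_2,\tau)$. So $A^{(0)}$ is integral over $C'$. In
particular the part of $A^{(0)}$ of degree zero is $\Bbbk$. If $A$ were
Noetherian, then $A^{(0)}$ would be Noetherian, hence finitely
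generated. By the Artin--Tate lemma $C'$ would be finitely generated, a
contradiction. We conclude by Lemma \ref{lem:twist}.
\end{proof}

\section{Normal monoids of complexity at most two}\label{sec:normal}

In this section $\operatorname{char}\Bbbk=0$. We begin with a criterion
that follows the method of \cite[\S2]{TVV}. Given a nef divisor $D$ on a
surface, we call a curve $C$ \emph{positive} if $D\cdot C>0$.

\begin{lemma}\label{lem:form}
Let $D$ be an effective nef Cartier divisor on a normal projective
rational surface $Y$. Assume that $D$ is not semiample. Then

\noindent (a) every nonconstant rational function has a pole along some
positive curve;

\noindent (b) some nonzero rational $2$-form is regular along every
positive curve.
\end{lemma}

\begin{proof}
Passing to a resolution, we may assume that $Y$ is smooth. The polar
divisor $E$ of a nonconstant function is nef. If $D\cdot E=0$, the Hodge
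index theorem shows that $E^2=0$ and that $D$ is proportional to $E$.
Then $|E|$ has no base points and $D$ is semiample. This proves (a).

Suppose that $D^2>0$ and that (b) fails. The non-positive curves have
negative definite intersection matrix. For every effective $Z$ supported
on them, $H^1(\cO_Z)\cong H^0(K_Y+Z)^*=0$. By Theorem
\ref{thm:surf}(3), $D$ descends to the contraction of these curves. There
it is ample by Nakai's criterion, a contradiction.

If $D^2=0$, then no component of $D$ is positive, so $h^0(nD)=1$ for all
$n\ge0$ by (a). Riemann--Roch gives first $K_Y\cdot D\ge0$, and then
$h^0(K_Y+D)\ge1$. This proves (b).
\end{proof}

We shall also use the following local fact. If $\ord_C y\ne0$, and $y'$
is a unit along $C$ that is not constant on $C$, then
\begin{equation}\label{eq:log}
d\log y'\wedge d\log y\ \text{ has a simple pole along } C.
\end{equation}

Let a torus $T$ act diagonally on $\Bbbk[x]=\Bbbk[x_1,\dots,x_n]$. We
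call its eigenvectors \emph{homogeneous}, and write
$\partial_j=\partial/\partial x_j$. Assume that the lattice $\Lambda$ of
invariant Laurent monomials has rank $2$. Put
$\bT=\Spec\Bbbk[\Lambda]$ and $K=\Bbbk(\bT)=\Bbbk(x)^T$. The curves of
$\bT$ correspond to the irreducible homogeneous polynomials other than
the variables. Let $\rho_j\in\Lambda^*$ be the exponent of $x_j$. Each
nonzero element of $\Lambda^*$ defines a \emph{toric} valuation of $K$,
and $\ord_{x_j}$ and $-\deg_{x_j}$ restrict to $\rho_j$ and $-\rho_j$.
If $\rho_j\ne0$, let $s_j$ be a generator of $\ker\rho_j$.

We say that a valuation $v$ is \emph{stable} under a derivation
$\partial$ if $v(\partial g)\ge v(g)$ for all $g$. If $v$ is stable under
$\partial_j$, then $v(x_j)\le0$.

Let $\cV$ be a finite family of $T$-invariant, $\bZ$-valued valuations of
$\Bbbk(x)$, each divisorial or trivial. We study the algebra
\[
\cR(\cV)=\bigoplus_{(n_v)\in\bZ^{\cV}}
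\bigl\{f\in\Bbbk[x]\mathrel{:} v(f)\ge-n_v\ \ \forall\, v\in\cV\bigr\}.
\]
If $\cV\subset\cV'$, then $\cR(\cV)$ is a quotient of $\cR(\cV')$. So in
proving finite generation we may enlarge $\cV$, and we always assume
that it contains every $-\deg_{x_j}$.

Let $\cV^+$ consist of $\cV$ and the $\ord_{x_j}$. A \emph{model} is a
normal $\bQ$-factorial projective surface with function field $K$ on
which the following appear as curves: every curve of $\bT$, and every
nontrivial restriction to $K$ of a member of $\cV^+$. A model is
\emph{tight} if it has no other curves.

\begin{lemma}\label{lem:model}
Tight models exist. If some model has a finitely generated Cox ring,
then $\cR(\cV)$ is finitely generated.
\end{lemma}

\begin{proof}
Choose $j$ with $\rho_j\ne0$, and a smooth model on which $s_j$ is a
morphism. This morphism is a $\bP^1$-fibration. Its horizontal curves are
curves of $\bT$ or the toric curves $\pm\rho_j$. So the finitely many
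unwanted curves lie in fibres. Each fibre contains a wanted curve, namely
$\{s_j=q\}\subset\bT$ or some $\pm\rho_k$. Hence the unwanted curves can
be contracted, by Theorem \ref{thm:surf}(3).

Let $Y$ be a model with finitely generated Cox ring. Let
$E_1,\dots,E_l$ be its curves that do not come from $\bT$, together with
those given by $\cV^+$. Then
$\mathcal C=\bigoplus_{e\in\bZ^l}H^0(Y,\sum e_iE_i)$ is finitely
generated. For $v\in\cV^+$ write $v|_K=\kappa_v\ord_{E_{i(v)}}$ with
$\kappa_v\ge0$, and put $n_v=0$ for the added valuations $\ord_{x_j}$.
Consider the subalgebra of $\mathcal C[\bZ^n\times\bZ^{\cV}]$ formed by
the degrees $(e,\nu,(n_v))$ such that
\[
e_i\le0\ \text{ if $E_i$ comes from $\bT$},\qquad
v(x^\nu)-\kappa_ve_{i(v)}\ge-n_v\ \text{ for } v\in\cV^+ .
\]
These degrees form a rational polyhedral cone, so the subalgebra is
finitely generated. Every homogeneous polynomial has the form $x^\nu g$
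with $g\in\Bbbk[\Lambda]$. Hence $g\mapsto x^\nu g$ maps this subalgebra
onto $\cR(\cV)$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:key}
Suppose that $\Lambda$ contains a monomial $m=\prod_{j\in J}x_j^{a_j}$,
with $J\ne\emptyset$ and all $a_j>0$, such that every $v\in\cV$ is stable
under $\partial_j$ for all $j\in J$. Then $\cR(\cV)$ is finitely
generated.
\end{proposition}

\begin{proof}
Let $Y$ be a tight model. We check the hypotheses of Theorem
\ref{thm:surf}(1).

For each curve $C$ of $Y$ choose a $\bQ$-valued valuation $w_C$ of
$\Bbbk(x)$ extending $\ord_C$, as follows. If $C$ comes from $\bT$, take
$w_C=\ord_f$ for the corresponding polynomial $f$. Otherwise take a
multiple of a member of $\cV^+$. Call $C$ \emph{inner} if $w_C$ has been
chosen as a multiple of $\ord_f$, for an irreducible homogeneous
polynomial $f=f_C$ (possibly a variable). Call it \emph{outer} otherwise.
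For $j\in J$ we have:

\noindent (i) $\partial_j$ preserves the valuation ring of every $w_C$;

\noindent (ii) $w_C$ is stable under $\partial_j$, unless $C$ is inner
and $f_C$ involves $x_j$.

\medskip
\noindent\emph{Step 1: the effective cone is polyhedral.} Let $C$ come
from $\bT$, and suppose that $f=f_C$ has degree $l_j>0$ in $x_j$ for
every $j\in J$. With $l=\prod l_j$, the function
\[
\prod_{j\in J}\bigl(\partial_j^{l_j}f/f\bigr)^{la_j/l_j}
\]
is $T$-invariant, so it lies in $K$. It has a pole along $C$ and, by (i)
and (ii), no other pole. Each of its zeros in $\bT$ is defined by a
polynomial that omits some $x_j$, $j\in J$, so it has the form
$\{s_j=q\}$. Therefore the effective cone is generated by the curves
$\{s_j=q\}$ and the finitely many curves not coming from $\bT$. For fixed
$j$, all but finitely many of the curves $\{s_j=q\}$ are linearly
equivalent. This completes Step 1.

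In particular every nef divisor has an effective multiple. Suppose that
some effective nef Cartier divisor $D$ is not semiample. We derive a
contradiction.

\medskip
\noindent\emph{Step 2: choice of a variable.} For nonzero homogeneous
$g\in\Bbbk(x)$ put
\[
h(g)=\sum_C(D\cdot C)\,w_C(g).
\]
This finite sum vanishes for $g\in K$, so it depends only on the weight
of $g$. In particular $\sum_{j\in J}a_jh(x_j)=0$. We claim that some
$j\in J$ satisfies $h(x_j)\ge0$ and

\smallskip
\noindent$(\dagger)$ every irreducible homogeneous polynomial involving
$x_j$ is $f_C$ for some positive inner curve $C$.
\smallskip

If $(\dagger)$ fails for $j$ and a polynomial $f_j$, then
$w_C(\partial_jf_j/f_j)\ge0$ for all positive $C$, and hence
$-h(x_j)=h(\partial_jf_j/f_j)\ge0$. So the claim holds if some $h(x_j)$,
$j\in J$, is positive. Otherwise they all vanish. If then $(\dagger)$
failed for every $j\in J$, the function
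$\prod_j(\partial_jf_j/f_j)^{a_j}\in K$ would have no pole along a
positive curve. It is not constant, since its total degree is negative.
This contradicts Lemma \ref{lem:form}(a), and proves the claim. We may
assume that $j=1$, and we put $s=s_1$.

\medskip
\noindent\emph{Step 3: differentiating a $2$-form.} For $q\in\bP^1$ put
$\sigma_q=s-q$, or $\sigma_q=1/s$ if $q=\infty$. Say that $C$ lies
\emph{over $q$} if $\ord_C\sigma_q>0$, and that $C$ is \emph{horizontal}
if there is no such $q$. By Lemma \ref{lem:form}(a) there is a positive
curve over every $q$. Put $\epsilon_q=0$ for $q=0,\infty$, and
$\epsilon_q=1$ otherwise.

Let $\eta$ be a $2$-form as in Lemma \ref{lem:form}(b). Contracting it
with the derivation $\partial_1:K\to\Bbbk(x)$, which kills $s$, we get
$\iota_{\partial_1}\eta=\Psi\,d\log s$. Here $\Psi\ne0$ is homogeneous,
with the weight of $1/x_1$. Let $C$ be a positive curve.

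If $C$ is horizontal, write $\eta=u\,dy\wedge d\log s$ with $y$ a
uniformizer along $C$. Then $u$ is regular along $C$ and
$\Psi=u\,\partial_1y$. So $w_C(\Psi)\ge0$ by (i).

If $C$ lies over $q$, write $\eta=u\,dy\wedge d\log\sigma_q$, with $y$ a
unit that is not constant on $C$. Then $\ord_Cu>0$ by \eqref{eq:log}, and
$\Psi\,d\log s=u\,\partial_1y\,d\log\sigma_q$. So
$w_C(\Psi\sigma_q^{\epsilon_q})>0$.

An inner curve whose polynomial involves $x_1$ is horizontal. By
$(\dagger)$ and the first estimate, it follows that
$\Psi\in\Bbbk(x_2,\dots,x_n)[x_1]$. Let $e-1\geq 0$ be its degree in
$x_1$, and put $\Phi=\partial_1^{e-1}\Psi$. Then $\Phi$ is nonzero,
independent of $x_1$, and has the weight of $x_1^{-e}$. So
\begin{equation}\label{eq:neg}
h(\Phi)=-e\,h(x_1)\le0.
\end{equation}
By (i) and (ii), for positive $C$ we still have $w_C(\Phi)\ge0$ if $C$ is
horizontal, and $w_C(\Phi\sigma_q^{\epsilon_q})>0$ if $C$ lies over $q$.

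\medskip
\noindent\emph{Step 4: counting orders on $\bP^1$.} We can write
$\Phi=x^\nu r(s)$, with $\nu_1=0$ and $r\in\Bbbk(s)$. Comparing the
invariant monomial $x^\nu x_1^e$ with $m^{e/a_1}$ gives
\[
\Phi=s^{\gamma}r(s)\prod_{j\in J\setminus\{1\}}x_j^{e_j},\qquad
e_j=ea_j/a_1,\quad \gamma\in\bQ,
\]
where rational exponents are understood formally. Let $o_q$ be the order
of $s^\gamma r(s)$ at $q$. Then $\sum_qo_q=0$, and $o_q\in\bZ$ for
$q\ne0,\infty$. For a positive curve $C$ over $q$, let $w$ be the
multiple of $w_C$ with $w(\sigma_q)=1$. Step 3 says that
\begin{equation}\label{eq:ord}
w(\Phi)=o_q+\sum_{j\in J\setminus\{1\}}e_j\,w(x_j)>-\epsilon_q .
\end{equation}

If $q\ne0,\infty$, then $w(x_j)\le0$ for all $j\in J$, so $o_q\ge0$.
Hence the set $I=\{p\in\{0,\infty\}\mathrel{:}o_p\le0\}$ is not empty.

Let $p\in I$, and take a positive curve over $p$. By \eqref{eq:ord},
$w(x_j)>0$ for some $j=j(p)\in J\setminus\{1\}$. Thus $w=\ord_{x_j}/b$,
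where $b=\ord_{x_j}\sigma_p\ge1$. Now $\ord_{x_j}\Phi=bo_p+e_j$ is a
positive integer, so $-o_p\le-bo_p\le e_{j(p)}-1$. The variables
$x_{j(p)}$, $p\in I$, are distinct and occur in $s$. For every
$q\ne0,\infty$ we obtain
\[
o_q\le-o_0-o_\infty\le\sum_{p\in I}e_{j(p)}-1 .
\]

Suppose that an outer positive curve lies over some $q\ne0,\infty$. For
$j=j(p)$, the derivative $\partial_j(s-q)$ is a nonzero constant times
$s/x_j$. Stability gives $w(x_j)\le-1$. Then
$w(\Phi)\le o_q-\sum_{p\in I}e_{j(p)}\le-1$, contrary to \eqref{eq:ord}.
So the positive curves over such $q$ are inner, and on them
$w(\Phi)=o_q\ge0$.

We have shown that $w_C(\Phi)\ge0$ for every positive curve $C$, with
strict inequality for those over $0$. Thus $h(\Phi)>0$, which contradicts
\eqref{eq:neg}. So every nef divisor is semiample, and Lemma
\ref{lem:model} applies.
\end{proof}

We return to monoids.

\begin{theorem}\label{thm:positive}
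Let $M$ be a normal monoid with unit group $G$. If $c\le1$, or if $c=2$
and $\cO(\fu)^T\ne\Bbbk$, then $\cO(M)$ is finitely generated.
\end{theorem}

\begin{proof}
If $c\le1$, replace $M$ by $M\times\bG_a^{2-c}$. So we may assume that
$c=2$ and $\cO(\fu)^T\ne\Bbbk$. By normality,
$\cO(M)=\{f\in\cO(Q)\mathrel{:}v_i(f)\ge0\ \forall\,i\}$, where the
$v_i$ are the restrictions to $\Bbbk(Q)$ of the valuations along the
divisors in $M\setminus G$. They are invariant under $Q\times Q$.

\medskip
\noindent\emph{Step 1: reduction to $U$.} For a simple root $\alpha$ of
$R$, let $X_{-\alpha}$ be a root vector for $-\alpha$, acting on $\cO(U)$
by conjugation. Put
$\deg_\alpha f=\max\{k\mathrel{:}X_{-\alpha}^kf\ne0\}$. Then
$-\deg_\alpha$ is a $T$-invariant valuation, divisorial or trivial.

Let $V_\lambda$ be the simple $R$-module with highest weight vector
$u_\lambda$ of weight $\lambda$. The elements of
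$\cO(Q)^{N^-\times N^+}$ of right weight $\lambda$ correspond to the
$N^-$-homomorphisms $V_\lambda\to\cO(U)$, and restriction to $U$ is
evaluation at $u_\lambda$. As a module over $\operatorname{Lie}(N^-)$,
$V_\lambda$ is generated by $u_\lambda$ subject to the relations
$X_{-\alpha}^{\langle\lambda,\alpha^\vee\rangle+1}u_\lambda=0$
\cite{PRV}. So, with the identification \eqref{eq:cell},
\[
\cO(M)^{N^-\times N^+}=\bigoplus_{\lambda}
\bigl\{f\in\cO(U)\mathrel{:}
\deg_\alpha f\le\langle\lambda,\alpha^\vee\rangle,\
v_i(f)\ge-v_i(\lambda)\ \ \forall\,\alpha,i\bigr\}\,\lambda ,
\]
where $\lambda$ runs over the characters of $T$. Let $\cV$ consist of the
$-\deg_\alpha$ and the restrictions of the $v_i$ to $\Bbbk(U)$. The
algebra above is obtained from $\cR(\cV)$ by pulling back the grading
along a homomorphism of lattices. By Theorem \ref{thm:HG}, it suffices to
show that $\cR(\cV)$ is finitely generated.

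\medskip
\noindent\emph{Step 2: $v_i|_{\Bbbk(U)}$ is stable under the left
translations by $\fu$.} The subspaces
$\{f\in\cO(Q)\mathrel{:}v_i(f)\ge r\}$ are $(Q\times Q)$-submodules. So
$v_i$ is stable under the derivations of $\Bbbk(Q)$ given by left
translation along a basis $(\xi_k)$ of $\fu$. On $N^-UTN^+$, left
translation of the factor $U$ along $\xi\in\fu$ is the derivation
$\sum_k\gamma_k\xi_k$, where $\gamma_k\in\cO(N^-)$ is defined by
$\Ad(n^-)\xi=\sum_k\gamma_k(n^-)\xi_k$. Every element of $\cO(N^-)$ is a
quotient $f/f_\lambda$, where $f_\lambda\in\cO(R)$ is the function with
$f_\lambda(n^-tn^+)=\lambda(t)$, for some dominant $\lambda$, and $f$
lies in the span of the left translates of $f_\lambda$. Hence
$v_i(\gamma_k)\ge0$, which completes Step 2.

\medskip
Now take a shortest nonempty sequence of weights of $\fu$ with sum zero.
Choose a weight vector $\xi_j$, $j\in J$, for each of its distinct terms.
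These vectors commute, since otherwise two terms could be replaced by
their sum. Let $r_\alpha$ be the rank of $X_{-\alpha}$ on $\fu$.

\medskip
\noindent\emph{Step 3: the case where each simple root $\alpha$ has
$r_\alpha\le1$ or $[X_{-\alpha},\xi_j]=0$ for all $j\in J$.} Extend
$(\xi_j)_{j\in J}$ to a basis $\xi_1,\dots,\xi_n$ of weight vectors,
beginning with those indexed by $J$, such that each $\xi_k$ normalizes
the span of its predecessors. Then
$(x_j)\mapsto\exp(x_1\xi_1)\cdots\exp(x_n\xi_n)$ gives homogeneous
coordinates on $U$. For $j\in J$, left translation along $\xi_j$ is
$\partial_j$. Our sequence of weights gives an invariant monomial
$m=\prod_{j\in J}x_j^{a_j}$. By Step 2 and Proposition \ref{prop:key}, it
remains to see that $-\deg_\alpha$ is stable under $\xi_j$ for $j\in J$.

This is clear if $[X_{-\alpha},\xi_j]=0$. Otherwise $r_\alpha=1$. Under
the $\mathrm{SL}_2$ attached to $\alpha$ we then have
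$\fu=V\oplus\fu_0$, with $V$ simple of dimension $2$, $\fu_0$ trivial,
and $\xi_j\in V$. Pairing our sequence with $\alpha^\vee$ shows that both
weights of $V$ occur in it, so $V$ is abelian. By Schur's lemma and
nilpotency, $[\fu_0,V]=0$. So $V$ is central, and $\xi_j$ is a constant
vector field in the coordinates given by $\exp:\fu\to U$. In suitable
linear coordinates on $\fu$, $\deg_\alpha$ is the degree in one variable.
So it is stable under $\xi_j$.

\medskip
\noindent\emph{Step 4: structure of $\fu$ in the remaining case.} Now
some simple root $\alpha$ has $r_\alpha\ge2$ and
$[X_{-\alpha},\xi_j]\ne0$ for some $j\in J$. Let $x_1,\dots,x_n$ be
linear coordinates on $\fu$, dual to a basis of weight vectors adapted to
the $\mathrm{SL}_2$ attached to $\alpha$. Our sequence of weights again
gives a monomial $m\in\Lambda$ with nonnegative exponents and positive
degree. So the sublattice $\Lambda_0\subset\Lambda$ of total degree zero
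has rank one. The ratios of consecutive variables in the
$\alpha$-strings are $r_\alpha$ independent monomials of the same weight.
Hence $r_\alpha=2$, and after renumbering $\Lambda_0$ is generated by one
of
\begin{align*}
s&=x_1x_4/x_2x_3, &&\text{with strings }(x_1,x_2),\ (x_3,x_4);
 &&\text{put }k=1;\\
s&=x_1x_3/x_2^2, &&\text{with string }(x_1,x_2,x_3);
 &&\text{put }k=2.
\end{align*}
In particular the weights of $\fu$ are distinct, so the coordinates are
adapted to every simple root. Any simple root $\beta$ with $r_\beta\ge2$
leads to the same $s^{\pm1}$. Let $S^+$ and $S^-$ index the variables in
the numerator and denominator of $s$. Put $S=S^+\cup S^-$ and
$\delta=\sum_{j\in S}\rho_j$. Then $\delta(s)=0$ and $\delta(m)>0$.

We claim that $\fu$ is abelian. A nonzero bracket gives an element
$x_ix_j/x_l\in\Lambda$, with $i,j,l$ distinct by nilpotency. Then
$m=(x_ix_j/x_l)^ps^q$ with $p>0$. The exponent of $x_l$ in $s^q$ must be
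at least $p$. The negative exponents of $s^q$ can occur only at $x_i$ and
$x_j$, and must be at least $-p$. If $k=1$, this forces $m$ to be a power
of one variable indexed by $S$. That is impossible, because the weight of
such a variable is nonzero. If $k=2$, it forces $l=2$ and
$\{i,j\}=\{1,3\}$. Then the three-dimensional simple module $V$ satisfies
$[V,V]\supset V$, contrary to nilpotency. This proves the claim.

So by Step 2 the $v_i$ are stable under all $\partial_j$. The same holds
for the $-\deg_{x_j}$, and so for $-\deg_\beta$ when $r_\beta\le1$. We
call these valuations \emph{ordinary}. The other members of $\cV$ are the
valuations $w=-\deg_\beta$ with $r_\beta=2$. For $j\in S$, the number
$2\deg_\beta x_j-k$ is the $\beta^\vee$-weight of $x_j$, and the
denominator of $s$ has $\deg_\beta$ equal to $k$. Hence
\begin{equation}\label{eq:colour}
w|_\Lambda=-k\delta/2,\qquad w(s-q)\le k\ \text{ for all } q\in\Bbbk .
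\end{equation}
Also $w$ is stable under $\theta=\sum_{j\in S}x_j\partial_j$, which
commutes with $X_{-\beta}$.

There is $\mu=\prod x_j^{\mu_j}\in\Lambda\otimes\bQ$ with all
$\mu_j\ge0$ and
\[
\sum_{j\in S^+}\mu_j=\sum_{j\in S^-}\mu_j=1 .
\]
If $k=1$, take a rational power of the product of $m$ with its image
under the reflection in $\alpha$. If $k=2$, then $x_1$ and $x_3$ have
equal exponents in $m$. Multiplying a rational power of $m$ by one of
$s$, we can make the exponents of $x_1,x_2,x_3$ equal to
$\frac12,1,\frac12$.

We have $\delta(\mu)=2$, and $\rho_j=(\mu_j/2)\delta$ for $j\notin S$.
Put $t=\frac12$ if $\delta$ is primitive in $\Lambda^*$ and $\mu_j>0$ for
some $j\notin S$; in that case $\mu_j\ge2$. Otherwise put $t=1$. In
either case the sum of the $t\mu_j$ over any two of the three sets $S^+$,
$S^-$ and $\{1,\dots,n\}\setminus S$ is at least $1$.

\medskip
\noindent\emph{Step 5: a big anticanonical divisor.} Add to $\cV$ a
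monomial valuation restricting to a nonzero $\rho\in\Lambda^*$ with
$\rho(\mu)=0$, and let $Y$ be a tight model. Let $\omega$ be a nonzero
invariant $2$-form on $\bT$, and put
\[
\Delta=-\operatorname{div}\omega-t\operatorname{div}\mu
\ \sim_{\bQ}\ -K_Y .
\]
For $v\in\cV^+$ with $v|_K=\kappa\ord_C$, $\kappa\ge1$, put
$a(v)=\kappa(1+\ord_C\omega)$. This vanishes when $v|_K$ is toric. The
coefficient of $C$ in $\Delta$ is $1-(a(v)+tv(\mu))/\kappa$.

We use the following estimate. Suppose that $v$ is stable under a
derivation $\partial$, and that $y\in K$ has $v(y)\ne0$ and
$\partial y=0$. If $\iota_\partial\omega=u'\,d\log y$, then
\begin{equation}\label{eq:disc}
a(v)\le v(u').
\end{equation}
Indeed, write $\omega=u\,d\log y'\wedge d\log y$ with $y'$ as in
\eqref{eq:log}. Then $a(v)=v(u)$ and $u'=u\,\partial y'/y'$.

We now go through the curves of $Y$.

(a) The curves of $\bT$ have coefficient $0$, and the toric curve $\rho$
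has coefficient $1$.

(b) The toric curve $\rho_j$ has coefficient $1-t\mu_j/\kappa$. For
$j\in S$ this is at least $1-t$. For $j\notin S$, the number
$\mu_j/\kappa$ is $2$ divided by the divisibility of $\delta$ in
$\Lambda^*$. So the coefficient is nonnegative, by the choice of $t$.

(c) Let $v$ be ordinary and nontrivial on $K$, and put
$\ell_j=-v(x_j)\ge0$. We have $v|_\Lambda\neq0$. Otherwise $\ell_j=0$
whenever $\mu_j>0$, and $v$ would be stable under two independent
invariant vector fields $x_j\partial_j$ of $\bT$. The prime ideal
$\{v>0\}$ of $\Bbbk[\Lambda]$ would then be zero, and $v|_K$ trivial.

If $\mu_j>0$ and $v|_\Lambda$ is not a multiple of $\rho_j$, then
\eqref{eq:disc} with $\partial=\partial_j$ and $y=s_j$ gives
$a(v)\le\ell_j$. The sign of $\rho_j(s)/\rho_j(\mu)$ distinguishes our
three sets of indices. So this bound holds for all $j$ with $\mu_j>0$ in
at least two of the three sets. Therefore
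$a(v)\le t\sum_j\mu_j\ell_j=-tv(\mu)$, and the coefficient is at
least $1$.

(d) Let $w$ be as in \eqref{eq:colour}. If $w$ is trivial on $\Bbbk(s)$,
then $w|_K$ is toric and $a(w)=0$. Otherwise $w(s-q)>0$ for some
$q\ne0$, and \eqref{eq:disc} with $\partial=\theta$ and $y=s-q$ gives
$a(w)\le k$. Thus $a(w)+tw(\mu)\le(1-t)k$. The coefficient is at least
$1$ if $t=1$, and at least $0$ if $t=\frac12$.

Hence $\Delta$ is effective. If $t=1$, its support contains all poles of
an integral power of $\mu$, and also the curve $\rho$, on which that
function is not constant. If $t=\frac12$, its support contains all poles
of $s$, because $w(s)=0$ in (d). It also contains the toric curve
$-\delta$, given by $-\deg_{x_j}$ for some $j\notin S$, on which $s$ is
not constant.

In both cases the support of $\Delta$ contains a nef effective divisor
$E$ and a curve $C$ with $E\cdot C>0$. Then $(lE+C)^2>0$ for large $l$,
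so $-K_Y$ is big. On the minimal resolution of $Y$, the anticanonical
class is the pull-back of $-K_Y$ plus an effective divisor, so it is big
as well. That resolution is a model. By Theorem \ref{thm:surf}(2) and
Lemma \ref{lem:model}, $\cR(\cV)$ is finitely generated.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
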